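\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Pk}{\mathbb P}
\newcommand{\Ok}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The global Brian\c con-Skoda-Huneke-Sznajdman theorem]
{A short proof of the global Brian\c con-Skoda-Huneke-Sznajdman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Andersson's effective membership theorem for
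polynomials on a non-reduced subvariety of $\C^N$, with the same degree bound.
Residue calculus is replaced by a computation with \v Cech cochains on a
blow-up and an induction on dimension. The local theorems of
Brian\c con-Skoda, Huneke and Sznajdman are not assumed.
\end{abstract}

\maketitle

\section{Introduction}

The Brian\c con-Skoda theorem, \cite{BS}, turns a size estimate into ideal
membership. If $\phi$ and $a=(a_1,\ldots,a_m)$ are holomorphic germs at a point
of $\C^n$ and $|a|=\sum|a_j|$, then $|\phi|\le C|a|^{\min(m,n)+r-1}$ forces
$\phi\in(a)^r$. Huneke, \cite{Hun}, showed that this remains true on a reduced
singular space if $\min(m,n)$ is replaced by a constant that depends only on
the singularity; see \cite{ASS} for an analytic proof.

The modulus of a function does not see nilpotents, so on a non-reduced space
$V\subset\C^N$ one has to estimate derivatives as well. A holomorphic
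differential operator is called \emph{Noetherian} at $x\in V$ if it maps the
germs in the ideal of $V$ to germs that vanish on the reduced space $V_{red}$.
Sznajdman, \cite{Sz}, proved that when $V$ has pure dimension, estimates of
finitely many such derivatives suffice.

In the global problem the data are polynomials and one also asks for degree
bounds. Such bounds were obtained for $\C^n$ by Hickel, \cite{Hick}, for smooth
projective varieties by Ein and Lazarsfeld, \cite{EL}, for reduced varieties by
Andersson and Wulcan, \cite{AW}, and in the non-reduced case by Andersson,
\cite{A}. The last result is the subject of this paper.

Let $V\subset\C^N$ be defined by a polynomial ideal $J_V$ whose associated
primes all have dimension $n$. Let $X$ be the closure of $V$ in $\Pk^N$ and
$\reg X$ its Castelnuovo-Mumford regularity. For polynomials $F_1,\ldots,F_m$ of
degree at most $d$, write $f_j=z_0^dF_j(z'/z_0)$, where $z'=(z_1,\ldots,z_N)$.
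Let $c_\infty$ be the largest codimension in $X_{red}$ of a distinguished
variety of $(f)$ that lies in $\{z_0=0\}$, see Section~\ref{dist}. If there is
no such variety, we put $d^{c_\infty}=0$.

\begin{thm}[Andersson, \cite{A}]\label{main}
There are finitely many differential operators $L_\alpha$ on $\C^N$ with
polynomial coefficients, and an integer $\nu$, with the following properties.

\smallskip\noindent
(i) The $L_\alpha$ are Noetherian at every $x\in V$. If $(a)$ is an ideal in the
analytic local ring $\Ok_{V,x}$, $\phi\in\Ok_{V,x}$, $r\ge1$, and
\[
|L_\alpha\phi|\le C|a|^{\nu+r}\quad\text{on $V_{red}$ near $x$, for all $\alpha$,}
\]
then $\phi\in(a)^r$.

\smallskip\noindent
(ii) If $F_1,\ldots,F_m$ are polynomials of degree at most $d$ and $\Phi$ is a
polynomial such that
\begin{equation}\label{hyp}
|L_\alpha\Phi|\le C|F|^\nu\quad\text{locally on $V_{red}$, for all $\alpha$,}
\end{equation}
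then $\Phi-\sum F_jQ_j\in J_V$ for some polynomials $Q_j$ with
\begin{equation}\label{bound}
\deg(F_jQ_j)\le\max\big(\deg\Phi+\nu d^{c_\infty}\deg X_{red},\
(d-1)\min(m,n+1)+\reg X\big).
\end{equation}
\end{thm}

The proof in \cite{A} obtains operators on all of $\Pk^N$ from global
Coleff-Herrera currents. It then multiplies two residue currents and appeals to
the main estimate of \cite{Sz} and to a division lemma from \cite{AW}. An
algebraic counterpart of (i) was later deduced by Cid-Ruiz and Jeffries,
\cite{CJ}, from Huneke's uniform Artin-Rees and Brian\c con-Skoda theorems and
the existence theorem for Noetherian operators. It does not address degrees.

Our proof uses none of these results. Apart from textbook commutative algebra
and algebraic geometry it needs only Hironaka's theorem. The central fact is
Proposition~\ref{vanish}: the natural maps
\[
\Tor_i^{\C[T]}\big(\C[T]/(T)^{s+k},M\big)\to
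\Tor_i^{\C[T]}\big(\C[T]/(T)^{s},M\big),\quad i\ge1,
\]
where $T_j$ acts on the module $M$ as $a_j$, vanish for a $k$ that is
independent of $a$ and $s$. On an irreducible variety, a computation on a
blow-up proves this up to a fixed factor $c$, and induction on the dimension
removes the factor. The case $i=1$ leads to (i). The cases $i\ge1$ together
allow us to patch local solutions of the division problem, which leads to (ii).
We never need to extend the $L_\alpha$ to infinity, since each affine chart of
$\Pk^N$ can use its own operators.

Several of the ideas are borrowed. The exact complex on the blow-up, and its use
to find a uniform factor $c$ as in Lemma~\ref{generic}(a), are due to Ma,
McDonald, R.G.\ and Schwede, \cite{MMRS}, with antecedents in \cite{LT,EL}.
Passing from such a factor to uniform bounds by induction is Huneke's strategy,
\cite{Hun,Hun2}; for the link between Artin-Rees bounds and $\Tor$ see, e.g.,
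\cite{AHS}. Section~\ref{noeth} is a streamlined form of the argument in
\cite{CJ}, from which we take the filtration and the choice of an operator of
minimal order. The estimate at infinity is from \cite{EL}, and it is combined
with the Koszul complex and regularity as in \cite{AW,A}. What we add is that
the blow-up computation also controls the higher $\Tor$ groups. This shortens
the induction to a few lines, and it supplies the step from local to global.

Section~\ref{prel} fixes notation and records three simple lemmas. The vanishing
result is proved in Section~\ref{unif}, the operators are constructed in
Section~\ref{noeth}, and Theorem~\ref{main} is proved in Section~\ref{pf}.

\section{Preliminaries}\label{prel}

Throughout, $S=\C[z_1,\ldots,z_N]$. Varieties other than $V$ and $X$ are
reduced. Sheaves and their cohomology are algebraic.

\subsection{Size conditions and blow-ups}
For regular functions on a variety $Z$ we write $\psi\lesssim|a|^t$ if
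$|\psi|\le C|a|^t$ holds in a Euclidean neighborhood of each point. This
condition gets weaker as $t$ decreases. Suppose that $Z$ is irreducible, that
$\pi\colon Y\to Z$ is proper and birational with $Y$ normal, and that
$(a)\Ok_Y=\Ok_Y(-E)$ for a Cartier divisor $E$. A rational function on a normal
variety is regular if and only if it is locally bounded, and so
\begin{equation}\label{val}
\psi\lesssim|a|^t\iff\pi^*\psi\in H^0(Y,\Ok_Y(-tE)).
\end{equation}

We use Hironaka's theorem, \cite{Hir}, in the following form. An irreducible
variety $Z$ admits a proper birational map $Y_0\to Z$ with $Y_0$ smooth, and any
nonzero ideal sheaf on $Y_0$ is made invertible by a composition $Y\to Y_0$ of
blow-ups along smooth centers. Each such blow-up $\sigma$ satisfies
$\sigma_*\Ok=\Ok$ and $R^q\sigma_*\Ok=0$ for $q\ge1$. Hence
\begin{equation}\label{same}
H^q(Y,\Ok_Y)=H^q(Y_0,\Ok_{Y_0}),\quad q\ge0.
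\end{equation}

\begin{lma}\label{few}
Let $a_1,\ldots,a_m$ be sections of a line bundle on a variety $Z$ of dimension
at most $n$. There are linear combinations $b_1,\ldots,b_{n+1}$ of the $a_j$,
with constant coefficients, such that $|a|\le C|b|$ on $Z$.
\end{lma}

\begin{proof}
The closure of the image of $[a]\colon Z\setminus\{a=0\}\to\Pk^{m-1}$ is compact
and has dimension at most $n$. Thus $n+1$ generic linear forms have no common
zero on it.
\end{proof}

\subsection{\v Cech ladders}\label{ladders}
Let $Y$ be a separated scheme of finite type over $\C$ with a finite affine open
cover, and let
\[
0\to\F_m\xrightarrow{\partial}\cdots\xrightarrow{\partial}\F_1
\xrightarrow{\partial}\F_0
\]
be a complex of coherent sheaves, $m\ge1$. Denote the \v Cech cochains by $C^q$
and the coboundary by $\delta$. We let $C^{-1}$ be the global sections, with
$\delta\colon C^{-1}\to C^0$ the restriction. A \emph{ladder of length $l$} over
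$u\in H^0(Y,\F_0)$ is a sequence
\[
u=u_0,u_1,\ldots,u_l,\qquad u_p\in C^{p-1}(\F_p),\qquad
\partial u_{p+1}=\delta u_p\quad(0\le p<l).
\]
If $l\ge1$, then $\partial\delta u_l=\delta\delta u_{l-1}=0$, so $\delta u_l$
takes values in the cycles of $\F_l$. The intersections of the cover are affine.
Therefore the ladder can be prolonged by one step whenever $\delta u_l$ takes
values in the sheaf $\partial\F_{l+1}$.

\begin{lma}\label{descent}
If there is a ladder of length $m+1$ over $u$, and $c\in H^0(Y,\Ok_Y)$
annihilates $H^{p-1}(Y,\F_p)$ for $2\le p\le m$, then
$c^{m-1}u\in\partial H^0(Y,\F_1)$.
\end{lma}

\begin{proof}
Since $u_{m+1}=0$ we have $\delta u_m=0$. Suppose that $u_0,\ldots,u_p$ is a
ladder with $\delta u_p=0$ and $2\le p\le m$. Then $cu_p=\delta v$ for some $v$,
and
\[
cu_0,\ \ldots,\ cu_{p-2},\ cu_{p-1}-\partial v
\]
is a shorter ladder whose last term is again $\delta$-closed. After $m-1$ steps
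we reach a ladder of length one over $c^{m-1}u$ whose last term is a global
section.
\end{proof}

\subsection{Regularity}
The closure $X$ is defined by the homogenization $J_X$ of $J_V$. It has no
embedded components and no component in $\{z_0=0\}$. Let
$A=\C[z_0,\ldots,z_N]/J_X$. By definition $\reg X=\max(d_p^i-p)+1$, where the
$d_p^i$ are the degrees of the generators of the $p$th module in the minimal
free resolution of $A$. By \cite[Chapter~4]{Eis}, the $p$th local cohomology of
$A$ at the irrelevant ideal vanishes in degrees $\ge\reg X-p$. For $p\ge2$ and
$p=1$, respectively, this means that
\begin{gather}
H^{p-1}(X,\Ok_X(\ell))=0\quad\text{if }\ell\ge\reg X-p,\label{reg2}\\
A_\ell\to H^0(X,\Ok_X(\ell))\text{ is onto}\quad\text{if }\ell\ge\reg X-1.
\label{reg1}
\end{gather}

\subsection{Distinguished varieties}\label{dist}
Let $f_1,\ldots,f_m$ be forms of degree $d\ge1$, and let $Z$ be an irreducible
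component of $X_{red}$ on which they do not all vanish. Let $\pi\colon Y\to Z$
be the normalized blow-up of $(f)$ and $E=\sum r_WW$ its exceptional divisor.
The images $\pi(W)$, for all such $Z$, are the \emph{distinguished varieties} of
$(f)$. (Counting the other components of $X_{red}$ as distinguished would not
change $c_\infty$.) We include a proof of the estimate we need from \cite{EL}.

\begin{lma}\label{bezout}
If $\pi(W)$ has codimension $p$ in $Z$, then $r_W\le d^p\deg Z$.
\end{lma}

\begin{proof}
Let $H=\pi^*\Ok(1)$ and $G=dH-E$. These are the pullbacks of the two hyperplane
classes under the finite map $(\pi,[f])\colon Y\to Z\times\Pk^{m-1}$. So both
are nef, and $G$ is ample on the fibers of $\pi$. The general fiber of
$W\to\pi(W)$ has dimension $p-1$, whence $W\cdot H^{n-p}G^{p-1}\ge1$. Since $E$
is effective, $H^iG^{n-i}\le d\,H^{i+1}G^{n-i-1}$ for $0\le i<n$. Thus
\[
r_W\le E\cdot H^{n-p}G^{p-1}\le d\,H^{n-p+1}G^{p-1}\le d^pH^n=d^p\deg Z.\qedhere
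\]
\end{proof}

\section{Uniform vanishing of maps on Tor}\label{unif}

Fix $m\ge1$ and let $P=\C[T_1,\ldots,T_m]$. For $s\ge1$ let $K^s$ be the minimal
graded free resolution of $P/(T)^s$, with homogeneous bases. Thus $K^s_0=P$,
$K^s_i=0$ for $i>m$, and $K^1$ is the Koszul complex. Each basis element $e$ of
$K^s_i$, $i\ge1$, satisfies
\begin{equation}\label{degrees}
s\le\deg e\le s+m-1.
\end{equation}
The lower bound follows from minimality. The upper bound holds because
$K^s_i\otimes_P\C=\Tor^P_i(P/(T)^s,\C)$ is a subquotient of
$P/(T)^s\otimes_PK^1_i$, which vanishes in degrees above $s-1+i$.

Choose graded chain maps $K^{s+1}\to K^s$ that are the identity on $K_0=P$. We
call their compositions \emph{transition maps}. Given $a\in S^m$ and an
$S$-module $M$, let $T_j$ act on $M$ as $a_j$ and put
\[
H_i^s(a,M)=H_i(K^s\otimes_PM).
\]
In particular $H_0^s(a,M)=M/(a)^sM$. A short exact sequence of $S$-modules gives
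long exact sequences of these groups, compatible with the transition maps.

\begin{lma}\label{generic}
Let $Z\subset\C^N$ be an irreducible variety with coordinate ring $R$. There is
a nonzero $c\in R$ such that, for all $a\in S^m$ and $s\ge1$:

\smallskip\noindent
(a) if $\psi\in R$ and $\psi\lesssim|a|^{s+m}$, then $c\psi\in(a)^sR$;

\smallskip\noindent
(b) $c$ annihilates the image of $H_i^{s+m}(a,R)\to H_i^s(a,R)$ for $i\ge1$.
\end{lma}

\begin{proof}
Fix a resolution of singularities $Y_0\to Z$. The $R$-modules $H^0(Y_0,\Ok)/R$
and $H^q(Y_0,\Ok)$, $q\ge1$, are finitely generated and vanish at the generic
point of $Z$, and only finitely many of them are nonzero. So some $c_0\ne0$
annihilates them all. Let $c=c_0^m$.

Given $a$ and $s$, put $t=s+m$. We claim that if $i\ge0$ and
$u=\sum\psi_e\,e\in K_i^s\otimes_PR$ is a cycle such that
\begin{equation}\label{weight}
\psi_e\lesssim|a|^{t-\deg e}\quad\text{for all }e,
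\end{equation}
then $cu$ is a boundary. For $i=0$ this is (a). For $i\ge1$ the basis elements
of $K_i^t$ have degree at least $t$, so every $u$ in the image of
$K_i^t\otimes_PR$ has $\psi_e\in(a)^{t-\deg e}R$. Hence the claim gives (b) as
well.

The exponents in \eqref{weight} are positive by \eqref{degrees}. If $a=0$ on
$Z$, then $u=0$ and there is nothing to prove. Otherwise take $Y\to Y_0$ as in
\eqref{same} with $(a)\Ok_Y=\Ok_Y(-E)$, and put
\[
\G_p=\bigoplus_e\Ok_Y\big(-(t-\deg e)E\big)\,e\ \subset\ K_p^s\otimes_P\Ok_Y,
\]
where $e$ runs through the basis of $K_p^s$. These sheaves form an exact
subcomplex, with $\G_1\to\G_0$ onto. Indeed, locally $a=wa'$, where $w$ is an
equation for $E$ and the $a'_j$ have no common zero. The entry of $\partial$
that leads from $e$ to $e'$ is a form in $T$ of degree $\deg e-\deg e'$. So in
the frames $w^{t-\deg e}e$ the complex $\G$ is just $K^s$ evaluated at $T=a'$,
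and $K^s$ is locally split exact outside $T=0$.

By \eqref{val}, $u$ is a global section of $\G_i$, and it is a cycle. By
exactness there is a ladder of length $m+1$ over $u$ in $\G_{i+\bullet}$, and
hence in $K^s_{i+\bullet}\otimes_P\Ok_Y$. The terms of the latter complex are
trivial bundles, so by \eqref{same} their higher cohomology is annihilated by
$c_0$. Lemma~\ref{descent} gives $c_0^{m-1}u=\partial v$ with
$v\in K^s_{i+1}\otimes_PH^0(Y,\Ok_Y)$. Finally $c_0v$ has coefficients in $R$,
and $cu=\partial(c_0v)$.
\end{proof}

\begin{prop}\label{vanish}
For each finitely generated $S$-module $M$ there is a $k$ such that
$H_i^{s+k}(a,M)\to H_i^s(a,M)$ is zero for all $a\in S^m$, $s\ge1$ and $i\ge1$.
\end{prop}

\begin{proof}
We use induction on the dimension of the support, starting from $M=0$. If $k'$
and $k''$ work for a submodule and for the corresponding quotient, then
$k'+k''$ works for $M$ by the long exact sequence. Taking a prime filtration, we
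may therefore assume that $M=R$ is as in Lemma~\ref{generic}. By induction some
$k'$ works for $R/cR$. Consider the exact sequence
\[
H_{i+1}^{s+k'}(a,R/cR)\to H_i^{s+k'}(a,R)\xrightarrow{c}H_i^{s+k'}(a,R).
\]
By Lemma~\ref{generic}(b), a class in the middle group that comes from
$H_i^{s+k'+m}(a,R)$ is annihilated by $c$. Thus it comes from the group on the
left, and so it maps to zero in $H_i^s(a,R)$. Hence $k=k'+m$ works.
\end{proof}

The next statement combines the two uniform theorems of \cite{Hun} in the case
that we need.

\begin{cor}\label{ideal}
Let $R$ be as in Lemma~\ref{generic} and let $I\subset R$ be an ideal. There is
a $k$ such that, for all $s\ge1$ and all tuples $a$ of polynomials, of any
length,
\[
\psi\in I\ \text{ and }\ \psi\lesssim|a|^{s+k}\quad\Longrightarrow\quad
\psi\in(a)^sI.
\]
\end{cor}

\begin{proof}
By Lemma~\ref{few} we may assume that $a$ has length $m=\dim Z+1$. Take $c$ from
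Lemma~\ref{generic}, let $k'$ be the constant of Proposition~\ref{vanish} for
$R/cI$, and put $k=k'+m$. Then $c\psi\in(a)^{s+k'}R$ by Lemma~\ref{generic}(a).
From $0\to I\xrightarrow{c}R\to R/cI\to0$ we get the exact sequence
\[
H_1^{s+k'}(a,R/cI)\to I/(a)^{s+k'}I\xrightarrow{c}R/(a)^{s+k'}R.
\]
The class of $\psi$ comes from the group on the left, so it maps to zero in
$I/(a)^sI$.
\end{proof}

\section{Noetherian operators}\label{noeth}

In this section $J\subset S$ is any ideal without embedded primes and $V$ is the
scheme that it defines. All differential operators have polynomial coefficients,
and we call $L$ Noetherian if $LJ\subset\sqrt J$. Such an $L$ is also Noetherian
in the analytic sense at every point. In fact, if $g\in J$ and $h$ is
holomorphic near $y\in V_{red}$, then $L(hg)(y)$ does not change when $h$ is
replaced by a high Taylor polynomial at $y$, and so $L(hg)(y)=0$. If $L$ is
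Noetherian of order at most $k$ and $t>k$, the Leibniz rule therefore gives
\begin{equation}\label{leibniz}
\phi\in(a)^t\text{ in }\Ok_{V,x}\quad\Longrightarrow\quad
|L\phi|\le C|a|^{t-k}\text{ on $V_{red}$ near $x$.}
\end{equation}

\begin{lma}\label{linear}
For each ideal $I\supsetneq J$ there are a Noetherian operator $L$ and a minimal
prime $\p$ of $J$ such that $L$ induces a nonzero $S$-linear map $I\to S/\p$.
\end{lma}

\begin{proof}
Take $\psi\in I\setminus J$. As $J$ has no embedded primes, $\psi\notin JS_\q$
for some minimal prime $\q$ of $J$. Let $\kappa$ be the fraction field of
$S/\q$, let $\xi\in\kappa^N$ be the image of $(z_1,\ldots,z_N)$, and let
$\n\subset\kappa[z]$ be the maximal ideal of $\xi$. The map
$S_\q\to\kappa[z]_\n$ is flat and local, hence faithfully flat. By Krull's
intersection theorem it follows that $\psi\notin J\kappa[z]+\n^\ell$ for some
$\ell$. So some $\kappa$-linear functional on $\kappa[z]/\n^\ell$ vanishes on
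$J$ but not on $\psi$. By Taylor's formula it has the form
\[
g\mapsto\sum_{|\beta|<\ell}b_\beta\,
\frac{\partial^{|\beta|}g}{\partial z^\beta}(\xi),\qquad b_\beta\in\kappa.
\]
Clear the denominators of the $b_\beta$, lift them to $S$, and multiply by a
polynomial that lies in all the other minimal primes of $J$ but not in $\q$. The
result is a Noetherian operator $L$ with $LI\not\subset\sqrt J$.

Among all such operators choose $L$ of least order. For $g\in S$ the commutator
$[L,g]$ is Noetherian and of lower order, so it maps $I$ into $\sqrt J$. This
says that $L\colon I\to S/\sqrt J$ is $S$-linear. It remains to choose a minimal
prime $\p$ that does not contain $LI$.
\end{proof}

\begin{prop}\label{affine}
There are a number $k$ and Noetherian operators $L_1,\ldots,L_l$ of order at
most $k$ such that, for all $\phi\in S$, all tuples $a$ of polynomials and all
$r\ge1$,
\[
L_\alpha\phi\lesssim|a|^{r+k}\text{ on $V_{red}$ for all $\alpha$}
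\quad\Longrightarrow\quad\phi\in(a)^r+J.
\]
\end{prop}

\begin{proof}
Let $I_0=S$. As long as $I_{\alpha-1}\ne J$, Lemma~\ref{linear} gives a nonzero
linear map $L_\alpha\colon I_{\alpha-1}\to S/\p_\alpha$, and we let
$I_\alpha\supset J$ be its kernel. The sum of the lengths of $(I_\alpha/J)_\p$,
over the minimal primes $\p$ of $J$, is finite and drops at each step. Hence
$I_l=J$ for some $l$. Let $h$ bound the orders of the $L_\alpha$ and the
constants of Corollary~\ref{ideal} for the ideals
$L_\alpha(I_{\alpha-1})\subset S/\p_\alpha$, and put $k=2lh$.

We show by induction that $\phi\in I_\alpha+(a)^{r+k-2\alpha h}$. This is
trivial for $\alpha=0$, and for $\alpha=l$ it is the assertion. Suppose that
$\phi=\psi+\chi$ with $\psi\in I_{\alpha-1}$ and $\chi\in(a)^t$, where
$t=r+k-2(\alpha-1)h$. By the hypothesis and \eqref{leibniz},
\[
L_\alpha\psi=L_\alpha\phi-L_\alpha\chi\lesssim|a|^{t-h}.
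\]
Corollary~\ref{ideal} and linearity now give, in $S/\p_\alpha$,
\[
L_\alpha\psi\in(a)^{t-2h}L_\alpha(I_{\alpha-1})
=L_\alpha\big((a)^{t-2h}I_{\alpha-1}\big).
\]
Thus $\psi\in I_\alpha+(a)^{t-2h}$, and the same holds for $\phi$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

Cover $\Pk^N$ by the charts $U_j=\{z_j\ne0\}\simeq\C^N$, $0\le j\le N$. On $U_j$
we identify forms with polynomials by setting $z_j=1$. No $X\cap U_j$ has
embedded components, so Proposition~\ref{affine} provides operators on each
chart. The $L_\alpha$ of the theorem are those that belong to $X\cap U_0=V$.

Propositions~\ref{vanish} and~\ref{affine} remain true when $k$ is increased.
Fix one $k\ge1$ that works in Proposition~\ref{affine} for all the charts, and
in Proposition~\ref{vanish} for the coordinate rings of all the $X\cap U_j$ and
all $m\le n+1$. Put
\[
\nu=(n+4)k+1.
\]

\subsection{The local statement}
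We prove (i) by polynomial approximation. We have seen that the $L_\alpha$ are
Noetherian at $x$. Represent $\phi$ and $a$ by holomorphic germs in $\C^N$, let
$\m$ be the maximal ideal at $x$, and fix $\ell\ge1$. Let the tuple $b$ consist
of the Taylor polynomials of degree $\ell-1$ of the $a_j$ at $x$, together with
all monomials of degree $\ell$ in $z-x$. Then $(b)=(a)+\m^\ell$ at $x$, and $b$
has no zero outside $x$. Choose a polynomial $\Phi$ with
\[
\phi-\Phi\in\m^{\ell(r+2k)}\subset(b)^{r+2k}.
\]
By the hypothesis and \eqref{leibniz}, $L_\alpha\Phi\lesssim|b|^{r+k}$ on
$V_{red}$ near $x$, and at all other points this estimate is trivial.
Proposition~\ref{affine} gives $\Phi\in(b)^r+J_V$. Hence
$\phi\in(b)^r\subset(a)^r+\m^\ell$ in $\Ok_{V,x}$. Since $\ell$ is arbitrary,
$\phi\in(a)^r$ by Krull's intersection theorem.

\subsection{Patching local solutions}

\begin{lma}\label{patch}
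Let $g_1,\ldots,g_m$ be forms of degree $d\ge1$, where $m\le n+1$, and let
$\phi$ be a form of degree $\rho\ge(d-1)m+\reg X$. If $\phi\in(g)^{1+mk}$ on
each $X\cap U_j$, then $\phi=\sum g_iq_i$ on $X$ for some forms $q_i$ of degree
$\rho-d$.
\end{lma}

\begin{proof}
Substituting $T=g$ in $K^s$ we get complexes $\K^s$ on $X$, with
\[
\K^s_p=\bigoplus_e\Ok_X(\rho-d\deg e)\,e,
\]
where $e$ runs through the basis of $K^s_p$. The transition maps are the
identity on $\K^s_0=\Ok_X(\rho)$. By Proposition~\ref{vanish}, applied on each
chart, $\K^{s+k}\to\K^s$ sends the cycles of $\K^{s+k}_p$ into
$\partial\K^s_{p+1}$ for $p\ge1$. So if we take a ladder of length $l\ge1$ over
$\phi$ in $\K^{s+k}$, its image in $\K^s$ can be prolonged to length $l+1$, see
Section~\ref{ladders}. The hypothesis says that there is a ladder of length one
in $\K^{1+mk}$. After $m$ transitions we have a ladder of length $m+1$ over
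$\phi$ in the Koszul complex $\K^1$.

Now $\K^1_p$ is a sum of copies of $\Ok_X(\rho-pd)$, and for $1\le p\le m$,
\[
\rho-pd\ge(d-1)(m-p)+\reg X-p\ge\reg X-p.
\]
By \eqref{reg2} we can apply Lemma~\ref{descent} with $c=1$. Thus
$\phi=\sum g_iq_i$ with $q_i\in H^0(X,\Ok_X(\rho-d))$, and by \eqref{reg1} the
$q_i$ are given by forms.
\end{proof}

\subsection{End of the proof}
Assume \eqref{hyp}. Proposition~\ref{affine} shows that
\begin{equation}\label{power}
\Phi\in(F)^{\nu-k}+J_V.
\end{equation}
This settles (ii) if $d=0$, and the case $\Phi=0$ is trivial. So let $d\ge1$ and
$\Phi\ne0$. Let $\rho$ be the right-hand side of \eqref{bound}, and put
$\phi=z_0^\rho\Phi(z'/z_0)$. We claim that, for each $j$ and each operator $L$
that belongs to the chart $U_j$,
\begin{equation}\label{infty}
L\phi\lesssim|f|^{\nu-2k}\quad\text{on }X_{red}\cap U_j.
\end{equation}

Outside $\{z_0=0\}$ this follows from \eqref{power} and \eqref{leibniz}. Let $Z$
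be an irreducible component of $X_{red}$ that meets $U_j$. If $f$ vanishes
identically on $Z$, then $L\phi$ vanishes on a dense subset of $Z\cap U_j$, and
hence on all of it. Otherwise we use the notation of Section~\ref{dist}. By
\eqref{val} we must show that $\pi^*L\phi$ vanishes to order at least
$(\nu-2k)r_W$ along each $W$ that meets $\pi^{-1}U_j$. We already know this
unless $\pi(W)\subset\{z_0=0\}$. In that case Lemma~\ref{bezout} gives
\[
1\le r_W\le B:=d^{c_\infty}\deg X_{red}.
\]
By the choice of $\rho$, the polynomial $\phi$ is divisible by $z_0^{\nu B}$.
Therefore $L\phi$ is divisible by $z_0^{\nu B-k}$, and $\pi^*L\phi$ vanishes
along $W$ to order at least $\nu B-k\ge(\nu-k)r_W$. This proves \eqref{infty}.

Let $g=f$ if $m\le n+1$. Otherwise let $g$ consist of $n+1$ linear combinations
of the $f_i$ with $|f|\le C|g|$ on $X_{red}$, as in Lemma~\ref{few}. In both
cases $g$ has length $\min(m,n+1)$, and \eqref{infty} holds with $g$ in place of
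$f$. By Proposition~\ref{affine},
\[
\phi\in(g)^{\nu-3k}=(g)^{1+(n+1)k}\quad\text{on each }X\cap U_j.
\]
Since $\rho\ge(d-1)\min(m,n+1)+\reg X$, Lemma~\ref{patch} applies. Expressing
$g$ in terms of $f$, we get $\phi=\sum f_iq_i$ on $X$ with forms $q_i$ of degree
$\rho-d$. Setting $z_0=1$ gives $\Phi-\sum F_iQ_i\in J_V$ with
$\deg(F_iQ_i)\le\rho$. This proves (ii) and completes the proof of
Theorem~\ref{main}.\qed

\end{document}
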